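\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Zset}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp Circular Sampling with Exceptional Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jin proved that the centered binomial sample of degree $d$ of a balanced entire function has all its zeros on the unit circle when all zeros of the function lie in a certain hyperbolic region. We allow zeros to leave the region. For every $\kappa\le d/2-1$ we determine the maximal region $\Omega_{d,\kappa}$ such that a balanced function of order less than two with at most $2\kappa$ zeros outside $\Omega_{d,\kappa}$ has a sample with at least $d-2\kappa$ unimodular zeros. The region is given by a positivity condition on an explicit Toeplitz matrix of size $\kappa+2$, and $\kappa=0$ is Jin's theorem. We find the sharp strip for $\kappa=1$, and the asymptotic shape of the region as $\kappa\to\infty$, uniformly in $d$.

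For the $m$th derivative of a function without exceptional zeros, we replace Jin's strip by the maximal region
\[
 \left\{a+ib:\ a^2-\frac{b^2}{d+m-1}\le\frac d4\right\},
\]
and we reduce the nondegeneracy condition for strict interlacing to a count of zeros.
\end{abstract}
\maketitle

\section{Introduction}

Our subject is the number of zeros on the unit circle $\T$ of the centered binomial sample
\[
 B_d[F](z)=\sum_{j=0}^d\binom dj F\!\left(j-\frac d2\right)z^j,\qquad d\ge2,
\]
of an entire function $F$. Other spacings reduce to this one on replacing $F(s)$ by $F(\delta s)$. Put $(\J F)(s)=\overline{F(-\bar s)}$ and, following Jin \cite{Jin}, call $F$ \emph{balanced} if $\J F$ is a unimodular multiple of $F$. Zeros are counted with multiplicity, $\Zset(F)$ denotes the zero multiset, and $S_h=\{s:|\re s|\le h\}$.

For balanced $F\not\equiv0$ of order at most one, Jin \cite[Theorems~1.1 and~3.4]{Jin} showed that $B_d[F]$ has $d$ zeros on $\T$ whenever $\Zset(F)$ lies in
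\[
 \Omega_d=\left\{a+ib:\ a^2-\frac{b^2}{d-1}\le\frac d4\right\},
\]
that this region is maximal, and that the conclusion passes to all nonzero derivatives if $\Zset(F)\subseteq S_{\sqrt d/2}$. These results say nothing once a single pair of zeros leaves the region, and the conclusion can then fail completely. For example, $F(s)=(s^2-1)(s^2-3)$ has only two zeros outside $\Omega_4$, but $B_4[F]=3(1+6z^2+z^4)$ has no zero on $\T$.

We determine exactly where the remaining zeros must lie if $2\kappa$ arbitrary zeros are to cost at most $2\kappa$ unimodular zeros. For integers $\kappa\ge0$ and $d\ge2\kappa+2$, let
\[
 \mathcal C_{d,\kappa}=\{P\in\C[z]\setminus\{0\}:\ \deg P\le d,\ P\text{ has at least }d-2\kappa\text{ zeros on }\T\}.
\]
For larger $\kappa$, every nonzero balanced sample has that many zeros on $\T$ by parity. With $x^{\underline j}=x(x-1)\cdots(x-j+1)$, define
\[
 \varphi_{n,\ell}(s)=\left(\tfrac d2+s\right)^{\underline{n+\ell}}\left(\tfrac d2-s\right)^{\underline{n-\ell}}\quad(|\ell|\le n),
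 \qquad
 T(s)=\bigl[\varphi_{\kappa+1,\,j-k}(s)\bigr]_{j,k=0}^{\kappa+1},
\]
and
\[
 \Omega_{d,\kappa}=\bigl\{\rho\in\C:\ \lambda T(\rho)+\bar\lambda T(\rho)^*\text{ is positive semidefinite for some }\lambda\in\T\bigr\}.
\]

\begin{theorem}[Sharp sampling with exceptional zeros]\label{thm:main}
Let $\kappa\ge0$ and $d\ge2\kappa+2$.
\begin{enumerate}
\item If $F\not\equiv0$ is a balanced entire function of order less than two with at most $2\kappa$ zeros outside $\Omega_{d,\kappa}$, then $B_d[F]\in\mathcal C_{d,\kappa}$.
\item Let $E\not\subseteq\Omega_{d,\kappa}$ be invariant under $\rho\mapsto-\bar\rho$. Then some balanced polynomial with at most $2\kappa$ zeros outside $E$ has a sample with exactly $d-2\kappa-2$ zeros on $\T$.
\item Part~\textup{(1)} fails in order two, even for zero-free $F$.
\end{enumerate}
\end{theorem}

In the proof, multiplication of $F$ by a reflected pair of zeros becomes a second-order differential operator on trigonometric polynomials of fixed degree. Such an operator satisfies Rolle's theorem up to a threshold, given by an extremal problem over all trigonometric polynomials with at least $d-2\kappa$ real zeros. The main step shows that all real zeros of an extremal coincide modulo the period. This leaves a convex problem of dimension $2\kappa+3$, whose dual is the Toeplitz condition.

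The second theorem describes the regions.

\begin{theorem}[Shape of the regions]\label{thm:shape}
One has $\Omega_{d,\kappa}=\{a+ib:|a|\le w_{d,\kappa}(b)\}$, where $w_{d,\kappa}(b)>1/2$ decreases strictly with $\kappa$. Let $h_{d,\kappa}=\inf_b w_{d,\kappa}(b)$ be the sharp strip constant.
\begin{enumerate}
\item $\Omega_{d,0}=\Omega_d$, and $h_{d,1}=\dfrac12\sqrt{\dfrac{d(d-2)}{2d-3}}$.
\item With absolute implied constants, $w_{d,\kappa}(b)\asymp w_{d,0}(b)/\sqrt{\kappa+1}$. As $\kappa\to\infty$, uniformly in $d\ge2\kappa+2$ and $b\in\R$,
\[
 w_{d,\kappa}(b)\,\arcsin\sqrt{\frac{4\kappa(d-\kappa)}{d^2+4b^2}}\longrightarrow\frac\pi4 .
\]
\end{enumerate}
\end{theorem}

Taking $d=2\kappa+2\to\infty$ shows that the intersection of all the regions is exactly $S_{1/2}$, the centered critical strip of an $L$-function.

For derivatives, \cite{Jin} uses a strip because $\Omega_d$ is not convex. The exact region in derivative order $m$ turns out to be
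\[
 \Omega_d^{(m)}=\left\{a+ib:\ a^2-\frac{b^2}{d+m-1}\le\frac d4\right\}.
\]
These regions decrease to $S_{\sqrt d/2}$ as $m\to\infty$.

\begin{theorem}[Exact region for each derivative]\label{thm:derivative}
Let $d\ge2$ and $m\ge0$. Let $F$ be balanced and entire of order less than two, with $F^{(m)}\not\equiv0$.
\begin{enumerate}
\item If $\Zset(F)\subseteq\Omega_d^{(m)}$, then $B_d[F^{(m)}]\in\mathcal C_{d,0}$. Every reflection-invariant set with this property, even for polynomial $F$ only, is contained in $\Omega_d^{(m)}$.
\item Suppose that $\Zset(F)$ lies in the interior of $\Omega_d^{(m+1)}$. Then $B_d[F^{(m)}]$ and $B_d[F^{(m+1)}]$ have simple, strictly interlacing zeros on $\T$ if and only if $F^{(m)}$ has at least $d$ zeros.
\end{enumerate}
\end{theorem}

In particular, the finite-difference hypothesis of \cite[Theorem~1.2]{Jin} is unnecessary when $F^{(m)}$ has infinitely many zeros. Derivatives and exceptional zeros can also be combined.

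\begin{theorem}[Derivatives with exceptional zeros]\label{thm:joint}
Let $0\le\kappa\le K\le d/2-1$ be integers, and put
\[
 h=h_{d,K}\cos\frac{\pi\kappa}{2K+2}.
\]
If $F$ is balanced and entire of order less than two, with at most $2\kappa$ zeros outside $S_h$, then $B_d[F^{(m)}]\in\mathcal C_{d,K}$ for every $m$ with $F^{(m)}\not\equiv0$.
\end{theorem}

For $K=\kappa$ this strip is within the factor $\sin(\pi/(2\kappa+2))$ of the best possible one. We do not determine the exact region when $\kappa$ and $m$ are both positive.

Sampling theorems of this kind originate in the circle theorems for period polynomials of Conrey, Farmer, and Imamo\u{g}lu \cite{CFI} and of Jin, Ma, Ono, and Soundararajan \cite{JMOS}, and in the conjecture of Diamantis and Rolen \cite{DR}. The closest work besides \cite{Jin} is its sequel \cite{Jin2}, which concerns interlacing between different sampling degrees. That paper allows order less than two, and finitely many zeros off the imaginary axis, once the degree is large enough. It also uses a Gaussian to delimit the growth condition, and it reduces a different extremal problem, for a Jacobi operator, to inputs with zeros at the endpoints.

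We take the factorization into reflection orbits and the balanced approximation from \cite{Jin}. The Grace--Szeg\H{o} theorem used there does not count zeros, and we replace it by a Rolle-type argument. For the narrow strip $S_{1/2}$ that argument belongs to the classical theory of generalized Rolle theorems and cyclic variation diminution \cite{Polya,MSW}; compare also the complex zero decreasing sequences of \cite{CC}. What is new here is the exact threshold for given $d$ and $\kappa$. The sufficiency in Theorem~\ref{thm:derivative}(1) rests on Jensen's disk theorem \cite[Chapter~2]{RS}. For related forms of the Gauss--Lucas theorem with exceptional zeros, see \cite{RichardsSteinerberger}. Lemma~\ref{lem:max} is an instance of the Mhaskar--Saff localization of weighted polynomials \cite{MS}, for which we give a direct proof.

Section~\ref{sec:finite} proves Theorem~\ref{thm:main} for polynomials, and Section~\ref{sec:entire} extends it to entire functions. Section~\ref{sec:derivatives} treats derivatives and interlacing. Section~\ref{sec:periods} gives a consequence for cusp forms without Euler product. Section~\ref{sec:shape} completes the proof of Theorem~\ref{thm:shape}.

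\section{Finite sampling with exceptional zeros}\label{sec:finite}

We first translate sampling into differential operators. We then find the threshold for Rolle's theorem and identify it with the boundary of $\Omega_{d,\kappa}$.

\subsection{Samples as trigonometric polynomials}

Let $\TT_d$ be the space of real-valued functions on $\R$ in the complex span of $e^{i(j-d/2)\theta}$, $0\le j\le d$. These are the real binary forms of degree $d$ in
\[
 c=\cos(\theta/2)\quad\text{and}\quad\sin(\theta/2).
\]
Thus $\dim\TT_d=d+1$, $\TT_{d-2}\subset\TT_d$, and $u(\theta+2\pi)=(-1)^du(\theta)$ for $u\in\TT_d$. For $u\ne0$, let $N(u)\le d$ be the number of real zeros modulo $2\pi$. Then $u$ is a product of $N(u)$ factors $\sin\frac{\theta-\xi}2$ and an element of $\TT_{d-N(u)}$ without real zeros, and $d-N(u)$ is even. By Hurwitz's theorem,
\begin{equation}\label{eq:usc}
 u_j\to u\ne0\ \text{ in }\TT_d\quad\Longrightarrow\quad N(u)\ge\limsup_j N(u_j).
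\end{equation}

A balanced function has a nonzero constant multiple satisfying $\J F=F$, and we always use this normalization. Then
\[
 u_F(\theta):=e^{-id\theta/2}B_d[F](e^{i\theta})\in\TT_d,
\]
and $N(u_F)$ counts the zeros of $B_d[F]$ on $\T$. We have $u_1=(2c)^d$, and $u_{pF}=p(-i\partial)u_F$ for polynomials $p$, where $\partial=d/d\theta$.

A $\J$-invariant polynomial is a real constant times a product of \emph{orbit factors}: $is+b$ for a zero $ib$, and
\[
 q_\rho(s)=a^2+(is+b)^2
\]
for a pair $\{\rho,-\bar\rho\}$ with $\rho=a+ib$, $a\ne0$. Multiplication of $F$ by these factors acts on $u_F$ by $\partial+b$ and by $L_{a^2}$, respectively, where
\[
 L_\alpha=(\partial+b)^2+\alpha .
\]

\begin{lemma}\label{lem:basis}
Let $0\le n\le d/2$. The map
\[
 S=\sum_{|\ell|\le n}\widehat S_\ell e^{i\ell\theta}\longmapsto p_S=\sum_{|\ell|\le n}\widehat S_\ell\,\varphi_{n,\ell}
\]
is an isomorphism from $\TT_{2n}$ onto the $\J$-invariant polynomials of degree at most $2n$, and $u_{p_S}=d^{\underline{2n}}(2c)^{d-2n}S$.
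\end{lemma}

\begin{proof}
The binomial theorem gives
\[
 B_d[\varphi_{n,\ell}](z)=\sum_j\binom dj j^{\underline{n+\ell}}(d-j)^{\underline{n-\ell}}z^j=d^{\underline{2n}}z^{n+\ell}(1+z)^{d-2n}.
\]
This proves the formula, and hence injectivity. Since $\J\varphi_{n,\ell}=\varphi_{n,-\ell}$, the polynomial $p_S$ is $\J$-invariant. Both spaces have real dimension $2n+1$.
\end{proof}

\subsection{The Rolle threshold}

Fix $d$, $\kappa$, and $b$, and put
\[
 r=d-2\kappa\ge2,\qquad \HH=\{u\in\TT_d\setminus\{0\}:N(u)\ge r\}.
\]
A \emph{nodal interval} of $u\in\HH$ is a component $I$ of $\{\theta\in\R:u(\theta)\ne0\}$. Its length $|I|$ is at most $2\pi$. Define
\[
 M(u,I)=\sup_I\left(-\frac{L_0u}{u}\right),\qquad
 A=A_{d,\kappa}(b)=\inf_{u\in\HH,\ I}M(u,I).
\]
Thus $M(u,I)\le\alpha$ means that $uL_\alpha u\ge0$ on $I$. We call $(u,I)$ \emph{extremal} if $M(u,I)=A$.

\begin{lemma}\label{lem:basic}
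An extremal pair exists, and $1/4<A\le r/4+b^2/(r-1)$. If $u\in\HH$ and $\alpha\le A$, then $L_\alpha u\ne0$.
\end{lemma}

\begin{proof}
With $t=\tan(\theta/2)$, we have $-L_0c^r/c^r=\frac r4(1+t^2)-(b-\frac r2t)^2$. Maximizing over $t$ gives
\begin{equation}\label{eq:cr}
 M\bigl(c^r,(-\pi,\pi)\bigr)=\frac r4+\frac{b^2}{r-1},
\end{equation}
which proves the upper bound.

The operator $L_\alpha$ multiplies $e^{ik\theta}$ by $(b+ik)^2+\alpha$. If it annihilates some $u\in\HH$, then $b=0$ and $u$ has only the frequencies $\pm k$, where $k^2=\alpha$ and $2k=N(u)\ge r$. In that case $\alpha\ge r^2/4>r/4\ge A$.

Suppose that $I=(\xi,\eta)$ and $M=M(u,I)<\infty$. Then $f=e^{b\theta}|u|$ satisfies $f''+Mf\ge0$ on $I$. With $\psi=\sin(\pi(\theta-\xi)/|I|)$, integration by parts gives
\begin{equation}\label{eq:sturm}
 0\le\int_I(f''+Mf)\psi=\left(M-\frac{\pi^2}{|I|^2}\right)\int_If\psi .
\end{equation}
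Hence the intervals in a minimizing sequence $(u_j,I_j)$ have lengths bounded below. After translating, scaling, and passing to a subsequence, we may assume that $u_j>0$ on $I_j=(0,\ell_j)$, that $\ell_j\to\ell>0$, and that $u_j\to u\ne0$. Then $u\in\HH$ by \eqref{eq:usc}. Also $u(0)=u(\ell)=0$, and both $u$ and $L_Au$ are nonnegative on $(0,\ell)$. Any nodal interval of $u$ inside $(0,\ell)$ therefore gives an extremal pair. For this pair the inequality in \eqref{eq:sturm} is strict, since $L_Au\ne0$. Thus $A>1/4$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\xi$ be a real zero of $u\in\TT_d\setminus\{0\}$ of multiplicity $\mu$, and let $p<p'$. If $\mu\ge2$, assume that $p<\xi<p'$. Suppose that $L_\alpha u(p)$ and $L_\alpha u(p')$ are nonzero, with signs opposite to those of $u$ immediately to the left and right of $\xi$, respectively. Then $L_\alpha u$ has at least $\mu$ zeros in $(p,p')$.
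\end{lemma}

\begin{proof}
If $\mu=1$, the two values have opposite signs. If $\mu\ge2$, then
\begin{equation}\label{eq:pole}
 \frac{L_\alpha u}{u}\sim\frac{\mu(\mu-1)}{(\theta-\xi)^2}\qquad(\theta\to\xi).
\end{equation}
So $L_\alpha u$ vanishes to order $\mu-2$ at $\xi$ and changes sign in each of $(p,\xi)$ and $(\xi,p')$.
\end{proof}

\begin{proposition}[Rolle's theorem below the threshold]\label{prop:rolle}
Let $u\in\HH$ and $\alpha\le A$. Then $(\partial+b)u$ and $L_\alpha u$ are nonzero, and each has at least $N(u)$ real zeros modulo $2\pi$.
\end{proposition}

\begin{proof}
For $\partial+b$, apply Rolle's theorem to the nonconstant function $e^{b\theta}u$. If $\alpha<A$, every nodal interval contains a point at which $uL_\alpha u<0$. Choose these points periodically and apply Lemma~\ref{lem:local} between consecutive ones. The case $\alpha=A$ follows from \eqref{eq:usc}, because $L_Au\ne0$.
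\end{proof}

\subsection{Coalescence of the real zeros}

\begin{theorem}[Structure of extremals]\label{thm:extremal}
If $(u,I)$ is extremal, then $|I|=2\pi$ and $N(u)=r$. Thus, up to translation and sign,
\[
 I=(-\pi,\pi),\qquad u=c^rQ,\qquad Q\in\TT_{2\kappa},\quad Q>0\text{ on }\R .
\]
\end{theorem}

\begin{proof}
Assume that $u>0$ on $I=(\xi,\eta)$. Write $N(u)=d-2\nu$ and $v=L_Au$. Then $v\ne0$, and $v\ge0$ on $\bar I$. Let $X$ be the finite set of zeros of $v$ in $\bar I$ that are not multiple zeros of $u$. If $|I|=2\pi$, the endpoints are multiple zeros of $u$, so $X\subset I$.

\medskip
\noindent\emph{Step 1: The set $X$ has at most $\nu+1$ points.}
Let $X=\{x_1<\dots<x_k\}$ with $k\ge1$, and fix $y_j\in(x_j,x_{j+1})$, so that $v(y_j)>0$. For a suitable small $\eps>0$, the function
\[
 v_\eps=v-\eps u=L_{A-\eps}u
\]
is positive at every $y_j$ and negative on $X\cap I$. We may also arrange that it has a simple zero at each endpoint of $I$ belonging to $X$, since $u'\ne0$ there. Hence there are points $x_j'$, arbitrarily close to $x_j$, with $v_\eps(x_j')<0$. This gives $2(k-1)$ zeros of $v_\eps$ between $x_1'$ and $x_k'$.

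Let $\eta=\xi_1<\dots<\xi_\ell=\xi+2\pi$ be the distinct zeros of $u$ in $[\eta,\xi+2\pi]$. Their multiplicities sum to $N(u)$. Since $A-\eps<A$, there are points $p_i\in(\xi_i,\xi_{i+1})$, $1\le i<\ell$, at which $uv_\eps<0$. Put $p_0=x_k'$ and $p_\ell=x_1'+2\pi$. If the $x_j'$ are close enough to the $x_j$, then Lemma~\ref{lem:local} applies to each $\xi_i$ with the points $p_{i-1}<p_i$. Here we use that a multiple endpoint does not belong to $X$. This gives $N(u)$ further zeros in $(x_k',x_1'+2\pi)$. Therefore
\[
 d\ge N(v_\eps)\ge d-2\nu+2(k-1),
\]
that is, $k\le\nu+1$.

\medskip
\noindent\emph{Step 2: The perturbation.}
Factor
\[
 u=W\,\Pi,\qquad \Pi=Q\,\sin\frac{\theta-\xi}2\,\sin\frac{\eta-\theta}2,
\]
where $Q\in\TT_{2\nu}$ is positive on $\R$, and $W\in\TT_{d-2\nu-2}$ carries the remaining real zeros and is positive on $I$. By Step~1,
\[
 S=\prod_{x\in X}\sin^2\frac{\theta-x}2\in\TT_{2\nu+2}.
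\]
Put $g=WS$ and $u_\eps=u+\eps g=W(\Pi+\eps S)\in\TT_d$. At each $x\in X$ we have $W(x)>0$ and $g(x)=g'(x)=0$, so
\begin{equation}\label{eq:contact}
 L_Ag(x)=g''(x)>0 .
\end{equation}
For $\eps>0$ the function $u_\eps$ is positive on $I$. Let $I_\eps\supseteq I$ be the corresponding nodal interval. We contradict the definition of $A$ if we show, for small $\eps$, that
\begin{equation}\label{eq:goal}
 u_\eps\in\HH\qquad\text{and}\qquad\inf_{I_\eps}\frac{L_Au_\eps}{u_\eps}>0 .
\end{equation}

\medskip
\noindent\emph{Step 3: Exclusion of $|I|<2\pi$.}
In this case $\xi$ and $\eta$ are simple zeros of $\Pi$, distinct modulo $2\pi$. So $\Pi+\eps S$ has simple zeros $\xi_\eps\le\xi$ and $\eta_\eps\ge\eta$ tending to them. Hence $u_\eps\in\HH$, and the endpoints of $I_\eps$ tend to those of $I$. By compactness, it suffices to find for each $x\in\bar I$ a neighborhood $U$ such that $L_Au_\eps/u_\eps$ has positive infimum on $U\cap I_\eps$ for all small $\eps$. There are three cases.

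If $v(x)>0$, this follows from continuity.

Suppose that $x\in X$. If $x$ is an endpoint, it does not move, because $S(x)=0$. So $U\cap I_\eps\subseteq I$ for small $U$. On that set $L_Au_\eps\ge\eps L_Ag$, and \eqref{eq:contact} applies.

Finally, suppose that $x$ is a zero of $u$ of multiplicity $\mu\ge2$, say $x=\xi$. Then $W(\xi)=0$, so $\xi$ remains an endpoint of $I_\eps$. Near $\xi$,
\[
 u_\eps=(\theta-\xi)^{\mu-1}(\theta-\xi_\eps)e^{\psi_\eps},
\]
with $\psi_\eps$ bounded in $C^2$ as $\eps\to0$. For $\theta>\xi$, put $Y=1/(\theta-\xi)$ and $Y_\eps=1/(\theta-\xi_\eps)\le Y$. Then
\[
 \frac{L_Au_\eps}{u_\eps}=(\mu-1)(\mu-2)Y^2+2(\mu-1)YY_\eps+O(Y)\ge Y(2Y_\eps-C),
\]
with $C$ independent of $\eps$. This exceeds $1$ when $U$ and $\eps$ are small. We have proved \eqref{eq:goal}, a contradiction.

\medskip
\noindent\emph{Step 4: Exclusion of $N(u)>r$.}
Now $|I|=2\pi$. Suppose that $N(u)\ge r+2$. Since $S(\xi)>0$, both $g$ and $u_\eps$ vanish at $\xi$ to order $N(u)-2\ge r\ge2$. Thus $u_\eps\in\HH$ and $I_\eps=I$. By \eqref{eq:pole} and \eqref{eq:contact}, $L_Ag>0$ at all points of $I$ near $X\cup\{\xi,\eta\}$. On the rest of $I$, the function $v$ has a positive lower bound. So $L_Au_\eps>0$ on $I$ for small $\eps$. By \eqref{eq:pole}, the quotient $L_Au_\eps/u_\eps$ tends to $+\infty$ at both endpoints. Again \eqref{eq:goal} holds, a contradiction.
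\end{proof}

Set $w_{d,\kappa}(b)=\sqrt{A_{d,\kappa}(b)}$, which exceeds $1/2$ by Lemma~\ref{lem:basic}. For $\kappa=0$, the theorem and \eqref{eq:cr} give
\begin{equation}\label{eq:w0}
 w_{d,0}(b)^2=\frac d4+\frac{b^2}{d-1}.
\end{equation}
The class $\HH$ grows with $\kappa$, and by the theorem no pair is extremal for two values of $\kappa$. Hence $w_{d,\kappa}(b)$ decreases strictly with $\kappa$.

\subsection{The Toeplitz condition and maximality}

\begin{proposition}[Identification of the region]\label{prop:region}
For $\rho=a+ib$ with $a\ne0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $|a|>w_{d,\kappa}(b)$;
\item[(ii)] $p_S(\rho)=0$ for some strictly positive $S\in\TT_{2\kappa+2}$;
\item[(iii)] $\rho\notin\Omega_{d,\kappa}$.
\end{enumerate}
Consequently $\Omega_{d,\kappa}=\{a+ib:|a|\le w_{d,\kappa}(b)\}$.
\end{proposition}

\begin{proof}
Assume (i), and let $u=c^rQ$ be extremal. Then $L_{a^2}u$ is positive on $(-\pi,\pi)$ and vanishes to order exactly $r-2$ at $\pi$. So $L_{a^2}u=c^{r-2}S$ with $S\in\TT_{2\kappa+2}$ strictly positive. By Lemma~\ref{lem:basis}, $u=u_p$ with $\deg p\le2\kappa$, and $p_S$ is a constant multiple of $q_\rho p$. This gives (ii).

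Assume (ii), and write $p_S=q_\rho p$. Then $u_p\in\HH$ by Lemma~\ref{lem:basis}, whereas $N(L_{a^2}u_p)=r-2$. Proposition~\ref{prop:rolle} gives (i).

The real-linear map $S\mapsto p_S(\rho)$ from $\TT_{2\kappa+2}$ to $\C$ is onto, because its image contains $1$ and $i\rho$. It therefore sends the strictly positive elements to an open convex cone. That cone omits $0$ if and only if there is $\lambda\in\T$ with $\re(\lambda p_S(\rho))\ge0$ for all $S\ge0$. By the Fej\'er--Riesz theorem, the nonnegative $S$ are the functions $|\sum_{j=0}^{\kappa+1}x_je^{ij\theta}|^2$, and for these
\[
 p_S(\rho)=\sum_{j,k}x_j\bar x_k\,\varphi_{\kappa+1,\,j-k}(\rho).
\]
Thus (ii) and (iii) are equivalent. Finally, $T(ib)$ is Hermitian, so the choice $\lambda=i$ shows that $i\R\subseteq\Omega_{d,\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} for polynomials, and of Theorem~\ref{thm:main}\textup{(2)}]
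Write the polynomial as a $\J$-invariant polynomial $p_0$ of degree at most $2\kappa$ times orbit factors whose zeros lie in $\Omega_{d,\kappa}$. By Lemma~\ref{lem:basis}, $u_{p_0}$ is nonzero and divisible by $c^r$, so it belongs to $\HH$. By Propositions~\ref{prop:rolle} and~\ref{prop:region}, each remaining factor maps $\HH$ into itself. This proves (1).

For (2), take $\rho\in E\setminus\Omega_{d,\kappa}$, and let $p_S$ be as in Proposition~\ref{prop:region}(ii). It has at most $2\kappa+2$ zeros, of which $\rho$ and $-\bar\rho$ lie in $E$. By Lemma~\ref{lem:basis}, its sample has exactly $r-2$ zeros on $\T$.
\end{proof}

\section{Entire functions of order less than two}\label{sec:entire}

The approximation argument of \cite[Theorem~3.1]{Jin} requires only genus at most one. We recall it in the form we need.

\begin{lemma}[Balanced approximation]\label{lem:approx}
Let $F=\J F\not\equiv0$ be entire of order less than two. Then
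\begin{equation}\label{eq:hadamard}
 F(s)=Ce^{i\tau s}(is)^k\prod_{\mathcal O}\prod_{\rho\in\mathcal O}\left(1-\frac s\rho\right)e^{s/\rho},\qquad C,\tau\in\R,
\end{equation}
where $\mathcal O$ runs over the reflection orbits of nonzero zeros. Moreover, $F$ is a locally uniform limit of $\J$-invariant polynomials whose zeros off $i\R$ form submultisets of $\Zset(F)$.
\end{lemma}

\begin{proof}
Since $\sum|\rho|^{-2}<\infty$, the genus-one Hadamard product converges absolutely and may be grouped by orbits. Each group is $\J$-invariant. Hence so is the remaining factor $Ce^{\gamma s}$, which forces $C\in\R$ and $\gamma\in i\R$.

For each orbit, $\sum_{\rho\in\mathcal O}1/\rho\in i\R$. A partial product of \eqref{eq:hadamard} is therefore a $\J$-invariant polynomial times $e^{i\tau's}$ with $\tau'$ real. Replace this exponential by $(1+i\tau's/n)^n$, which is $\J$-invariant and has no zeros off $i\R$, and take a diagonal sequence.
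\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(3)}]
The approximants $p_j$ of Lemma~\ref{lem:approx} have at most $2\kappa$ zeros outside $\Omega_{d,\kappa}$. So $u_{p_j}\in\HH$, and $u_{p_j}\to u_F$. By Lemma~\ref{lem:basic}, $w_{d,\kappa}(0)\le\sqrt r/2<r/2$. Hence the $2\kappa+2$ sampling points of modulus at least $r/2$ lie outside $\Omega_{d,\kappa}$, and $F$ cannot vanish at all of them. Thus $u_F\ne0$, and \eqref{eq:usc} gives $u_F\in\HH$.

For (3), take $F(s)=e^{-\gamma s^2}$. As $\gamma\to+\infty$, a constant multiple of $B_d[F]$ tends to $z^{d/2}$ or to $z^{(d-1)/2}(1+z)$, according to the parity of $d$. For large $\gamma$, the sample therefore has at most one zero on $\T$.
\end{proof}

\section{Derivatives, simplicity, and interlacing}\label{sec:derivatives}

If $G$ is $\J$-invariant of order less than two, so is $\alpha G+i\beta G'$ for real $\alpha,\beta$. We locate the zeros of these functions and then apply Theorem~\ref{thm:main}.

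\subsection{The exact derivative region}

\begin{lemma}[Jensen disks]\label{lem:jensen}
Let $G=\J G\not\equiv0$ have order less than two, with $\Zset(G)\subseteq\Omega_d^{(j+1)}$ for some $j\ge0$. If $\alpha,\beta\in\R$ and $H=\alpha G+i\beta G'\not\equiv0$, then $\Zset(H)\subseteq\Omega_d^{(j)}$. The same holds with both regions replaced by their interiors.
\end{lemma}

\begin{proof}
If $G$ is zero-free, then $G$ and $H$ are multiples of $e^{i\tau s}$. Otherwise, let $s=a'+ib'$ be a zero of $H$. We may assume that $a'\ne0$ and $G(s)\ne0$. Then $G'(s)/G(s)\in i\R$, and \eqref{eq:hadamard} gives
\[
 0=\frac1{a'}\re\frac{G'(s)}{G(s)}
 =\sum_{\rho\in i\R}\frac1{|s-\rho|^2}
 +\sum_{\rho=a+ib,\ a>0}\frac{2\bigl(a'^2+(b'-b)^2-a^2\bigr)}{|q_\rho(s)|^2},
\]
where $\rho$ runs over the zeros of $G$. Hence $a'^2+(b'-b)^2\le a^2$ for some zero $a+ib$. With $n=d+j-1$, the Cauchy--Schwarz inequality gives $b^2/(n+1)\le b'^2/n+(b-b')^2$. Therefore
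\[
 a'^2-\frac{b'^2}n\le a^2-\frac{b^2}{n+1},
\]
which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}\textup{(1)}]
Applying Lemma~\ref{lem:jensen} $m$ times gives $\Zset(F^{(m)})\subseteq\Omega_d^{(0)}=\Omega_{d,0}$, so Theorem~\ref{thm:main} applies.

For maximality, let $\rho=a+ib\notin\Omega_d^{(m)}$, and put $F(s)=e^{is/y}q_\rho(s)$ with $y\in\R\setminus\{0\}$. Leibniz' rule gives
\[
 F^{(m)}(s)=(i/y)^me^{is/y}\bigl(a^2-my^2+(is+b+my)^2\bigr).
\]
At $y=-b/(d+m-1)$ one has
\[
 a^2-my^2-\frac{(b+my)^2}{d-1}=a^2-\frac{b^2}{d+m-1}>\frac d4 .
\]
So for a nearby $y\ne0$, the function $F^{(m)}$ is a multiple of $e^{is/y}q_{\rho'}$ with $\rho'\notin\Omega_{d,0}$. An exponential factor only rotates the sample:
\begin{equation}\label{eq:rotation}
 B_d[e^{i\tau s}p](z)=e^{-i\tau d/2}B_d[p](e^{i\tau}z).
\end{equation}
By Proposition~\ref{prop:region} with $\kappa=0$, the polynomial $B_d[F^{(m)}]$ thus has exactly $d-2$ zeros on $\T$. By \eqref{eq:usc}, the polynomial $(1+is/(ny))^nq_\rho(s)$ is also a counterexample for large $n$. Its zeros are $\rho$, $-\bar\rho$, and $iny$. This proves maximality among sets containing $i\R$, and in particular shows that $\Omega_d^{(m)}$ cannot be enlarged for polynomials. For entire $F$, the first counterexample has no zeros besides $\rho$ and $-\bar\rho$, so it applies to every reflection-invariant set.\footnote{In the polynomial version of the maximality assertion, the competing sets are understood to contain the imaginary axis.}
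\end{proof}

\subsection{Strict interlacing}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}\textup{(2)}]
Put $G=i^mF^{(m)}$. By Lemma~\ref{lem:jensen}, its zeros lie in the interior of $\Omega_d^{(1)}$. If there are fewer than $d$ of them, then $G$ and $G'$ are $e^{i\tau s}$ times polynomials of degree less than $d$. Since $u_p=p(-i\partial)(2c)^d$, equation \eqref{eq:rotation} shows that both samples vanish at $-e^{-i\tau}$.

Now suppose that $G$ has at least $d$ zeros. Let $H=\alpha G+i\beta G'$ with $(\alpha,\beta)\in\R^2\setminus\{0\}$. We claim that $H\not\equiv0$ and that $H$ has at least $d-1$ zeros. This is clear if $G=e^{i\tau s}p$ for a polynomial $p$. Otherwise $G$ has infinitely many zeros. If the claim failed, then $H=e^{i\tau s}p$ for a polynomial $p$, possibly zero. Solving for $G$ would give $G=e^{i\tau s}p_1+Ce^{i\tau's}$ with $\tau,\tau'$ real and $p_1$ a polynomial. In $\Omega_d^{(1)}$ we have $|s|\ll_d1+|\im s|$, so one term dominates as $s\to\infty$ in either half of the region. Then $G$ would have only finitely many zeros, a contradiction.

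The zeros of $H$ lie in the interior of $\Omega_{d,0}$. Write $H=H_1H_2$, where $H_1$ is a product of orbit factors of total degree at least $d-1$. By Theorem~\ref{thm:main}, $N(u_{H_2})=d$. When $N(u)=d$ and the threshold inequality is strict, the zeros located in the proof of Proposition~\ref{prop:rolle} are all the zeros of the image. So an orbit factor of degree $k\in\{1,2\}$ changes the largest multiplicity from $\mu$ to $\max(\mu-k,1)$. It follows that $u_H$ has $d$ simple zeros.

Thus no nontrivial real combination of $u_G$ and $u_{iG'}$ has a multiple real zero. Their Wronskian therefore never vanishes on $\R$, and their zeros strictly interlace.
\end{proof}

\subsection{Exceptional zeros under differentiation}

Differentiation can increase the number of zeros outside a strip. A weighted count, however, stays bounded in all orders.

\begin{lemma}\label{lem:leak}
Let $h>0$, and let $F$ be balanced of order less than two, with at most $2\kappa$ zeros outside $S_h$. If $F^{(m)}\not\equiv0$, then
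\[
 \sum_{\rho\in\Zset(F^{(m)}),\ \re\rho>h}\arccos\frac h{\re\rho}\le\frac{\pi\kappa}2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} and Hurwitz's theorem, we may assume that $F$ is a $\J$-invariant polynomial of degree $n>m$. Then $p(z)=F(iz)$ is real and has at most $\kappa$ zeros above the line $\im z=h$. Put $q=p^{(m)}$. By increasing $h$ slightly and passing to a limit, we may assume that $pq$ has no zero on this line.

As $x$ runs through $\R$, the argument of $p(x+ih)$ has a net decrease of at least $\pi(n-2\kappa)$. So for all but one $\phi$ modulo $\pi$, the real polynomial $\re(e^{i\phi}p(x+ih))$ has at least $n-2\kappa$ distinct real zeros. By Rolle's theorem, $\re(e^{i\phi}q(x+ih))$ has at least $n-m-2\kappa$ distinct real zeros. Integrating over $0<\phi<\pi$ shows that $\arg q(x+ih)$ has total variation at least $\pi(n-m-2\kappa)$.

On the other hand, a zero of $q$ with $|\im z|<h$ contributes at most $\pi$ to this variation. For a pair $x_0\pm iy$ with $y>h$, the quadratic factor has argument
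\[
 \arctan\frac{2h(x-x_0)}{(x-x_0)^2+y^2-h^2},
\]
whose total variation is $4\arcsin(h/y)=2\pi-4\arccos(h/y)$. The total is therefore at most $\pi(n-m)-4\sum\arccos(h/y)$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
A zero of $F^{(m)}$ with $\re\rho>h_{d,K}$ contributes more than $\pi\kappa/(2K+2)$ to the sum in Lemma~\ref{lem:leak}. So there are at most $K$ such zeros. By reflection, $F^{(m)}$ has at most $2K$ zeros outside $\Omega_{d,K}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Period polynomials without an Euler product}\label{sec:periods}

Let $f\ne0$ be a cusp form of weight $k\ge4$ on $\Gamma_1(N)$. The function $\Lambda(f,s)=(\sqrt N/2\pi)^s\Gamma(s)L(f,s)$ is entire of order one. Assume that
\[
 \Lambda(f,s)=\eps_f\overline{\Lambda(f,k-\bar s)},\qquad|\eps_f|=1 .
\]
This holds, for instance, for every level-one cusp form with real coefficients, whether or not it is a Hecke eigenform. The normalized period polynomial is
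\[
 U_f(z)=\sum_{j=0}^{k-2}\binom{k-2}j\Lambda(f,j+1)z^j .
\]

\begin{corollary}[Zeros beyond the critical strip]
Let $0\le\kappa\le k/2-2$. If $U_f\notin\mathcal C_{k-2,\kappa}$, then $L(f,s)$ has at least $\kappa+1$ zeros $\sigma+it$ with
\[
 \sigma>\frac k2+w_{k-2,\kappa}(t)>\frac{k+1}2 .
\]
\end{corollary}

\begin{proof}
The function $F(s)=\Lambda(f,k/2+s)$ is balanced, and $U_f=B_{k-2}[F]$. By Theorem~\ref{thm:main}, $F$ has more than $2\kappa$ zeros outside $\Omega_{k-2,\kappa}$. They occur in reflected pairs.
\end{proof}

\section{Quantitative shape of the regions}\label{sec:shape}

In view of \eqref{eq:w0} and Proposition~\ref{prop:region}, it remains to compute $h_{d,1}$ and to prove Theorem~\ref{thm:shape}(2). We use the variables
\[
 x=\theta/2\in(-\pi/2,\pi/2),\qquad t=\tan x,\qquad\beta=2b .
\]
The elements of $c^{d-2j}\TT_{2j}$ are the functions $\cos^dx\,Q(t)$, where $Q$ now denotes a real polynomial of degree at most $2j$.

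\subsection{One exceptional pair}

\begin{proposition}
For $d\ge4$,
\[
 4w_{d,1}(b)^2\ge1+\frac{(d-1)(d-3)}{2d-3}\left(1+\frac{4b^2}{(d-1)^2}\right),
\]
with equality at $b=0$. In particular, $4h_{d,1}^2=d(d-2)/(2d-3)$.
\end{proposition}

\begin{proof}
Denote the right side by $4\alpha$. Put $d_1=d-1$, $\delta=1/(2d-3)$, $t_0=\beta/d_1$, and $\gamma=t_0/\sqrt{1+t_0^2}$. On the factor $Q$, the operator $2(\partial+b)$ acts as $(1+t^2)\partial_t+\beta-dt$. Substituting $t=t_0+\sqrt{1+t_0^2}\,y$ gives
\[
 4L_\alpha(\cos^dx\,Q)=(1+t_0^2)\cos^dx\;\mathcal LQ,
\]
where, with $\sigma=1+2\gamma y+y^2$,
\[
 \mathcal L=\sigma^2\partial_y^2-2d_1y\sigma\,\partial_y+dd_1(y^2-\delta).
\]
Thus
\begin{align*}
 \mathcal L1&=dd_1(y^2-\delta),\\
 \mathcal Ly&=d_1\bigl((d-2)y^3-4\gamma y^2-(2+d\delta)y\bigr),\\
 \mathcal Ly^2&=(d-2)(d-3)y^4-8\gamma(d-2)y^3+(8-4d+8\gamma^2-dd_1\delta)y^2+8\gamma y+2 .
\end{align*}
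All three are annihilated by the linear functional $\Phi$ whose values on $1,y,\dots,y^4$ are
\[
 1,\qquad0,\qquad\delta,\qquad\frac{4\gamma\delta}{d-2},\qquad\delta^2+\frac{24\gamma^2\delta}{(d-2)(d-3)} .
\]
Its Hankel matrix is positive semidefinite, because $\Phi(y^4)\ge\delta^2+\Phi(y^3)^2/\delta$. So $\Phi$ is nonnegative on nonnegative polynomials of degree at most four, and it is positive on positive quadratics.

For the extremal $\cos^dx\,Q$ of Theorem~\ref{thm:extremal}, the polynomial $(1+t_0^2)\mathcal LQ+4(A-\alpha)Q$ is nonnegative. Applying $\Phi$ gives $A\ge\alpha$. If $b=0$, then
\[
 \mathcal L\left(y^2+\frac{(7d-12)\delta}d\right)=(d-2)(d-3)(y^2-\delta)^2\ge0,
\]
and hence $A\le\alpha$.
\end{proof}

\subsection{Weighted polynomials}

From now on $\kappa\ge1$. Put
\[
 R=\sqrt{d^2+\beta^2},\quad\Sigma=2\sqrt{\kappa(d-\kappa)},\quad
 x_c=\arctan\frac\beta d,\quad x_0=\arcsin\frac\Sigma R,
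\]
so that $2\kappa d\le\Sigma^2<d^2$. Let
\[
 \varpi(x)=e^{\beta x}\cos^dx,\qquad g(x)=d\sin x-\beta\cos x=R\sin(x-x_c).
\]
Then $\varpi'\cos x=-g\varpi$. The subset of $[-\pi/2,\pi/2]$ on which $|g|\le\Sigma$ is
\[
 J(\beta)=[x_c-x_0,\,x_c+x_0]\subset(-\pi/2,\pi/2).
\]
On polynomials $P(t)$ of degree at most $\kappa$, consider
\[
 \mathcal AP=-\varpi^{-1}\partial_x\bigl(\varpi\cos^2x\,\partial_xP\bigr)=-(1+t^2)P''+(dt-\beta)P' .
\]
This operator is symmetric in $L^2(\varpi\,dx)$ and triangular in the monomial basis. Its eigenvalues $j(d+1-j)$, $0\le j\le\kappa$, increase strictly. Let $P_\kappa$ be a real eigenpolynomial for the largest one, $E=\kappa(d+1-\kappa)$. It has degree $\kappa$ and is orthogonal to all polynomials of lower degree. Also,
\begin{equation}\label{eq:dirichlet}
 \int\cos^2x\,|\partial_xP|^2\varpi\,dx\le E\int|P|^2\varpi\,dx\qquad(\deg P\le\kappa).
\end{equation}

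\begin{lemma}\label{lem:max}
If $Q\ne0$ is a nonnegative polynomial of degree at most $2\kappa$, then $f=\varpi Q(t)$ attains its maximum at a point of $J(\beta)$.
\end{lemma}

\begin{proof}
Write $Q=|P|^2$ and $X^2=\int g^2f/\int f$. Integration by parts gives
\[
 \int g^2f=\int(g\cos x)'f+2\re\int g\cos x\,(\partial_xP)\bar P\varpi .
\]
Since $(g\cos x)'\le R$, the Cauchy--Schwarz inequality and \eqref{eq:dirichlet} yield $X^2\le R+2X\sqrt E$.

Apply this to $f^n$, which has the same form with parameters $(nd,n\kappa,n\beta)$. For $X_n^2=\int g^2f^n/\int f^n$ we obtain
\[
 X_n^2\le\frac Rn+2X_n\sqrt{\kappa(d-\kappa+1/n)} .
\]
Hence $\limsup X_n\le\Sigma$. The measures $f^n\,dx/\int f^n$ concentrate on the maximum set of $f$, so $|g|\le\Sigma$ at some point of that set.
\end{proof}

\subsection{The uniform asymptotic formula}

\begin{proof}[Proof of Theorem~\ref{thm:shape}\textup{(2)}]
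Put $\omega=2w_{d,\kappa}(b)$. The asymptotic formula asserts that $\omega x_0\to\pi/2$. Fix $0<\eps\le1$.

\medskip
\noindent\emph{Step 1: The lower bound.}
The extremal of Theorem~\ref{thm:extremal} gives $f=\varpi Q\ge0$ with $f''+\omega^2f\ge0$. Normalize so that $\max f=1$, and extend $f$ by zero to $\R$. Since $r\ge2$, the extension is $C^1$ and piecewise $C^2$.

Both $|\partial_\beta x_c|$ and $|\partial_\beta x_0|$ are at most $d/R^2$. So for $0<\eta\le R/2$, the endpoints of $J(\beta\pm\eta)$ are within $8d\eta/R^2$ of those of $J(\beta)$. Let $x_1=(1+\eps)x_0$. Lemma~\ref{lem:max}, applied to $e^{\pm\eta x}f$, gives
\[
 f(x_c\pm x_1)\le\exp\bigl(-\eta\eps x_0+8d\eta^2/R^2\bigr).
\]
Taking $\eta=\eps\Sigma R/(16d)$ and using $x_0\ge\Sigma/R$, we find
\[
 f(x_c\pm x_1)\le e^{-\eps^2\Sigma^2/(32d)}\le e^{-\eps^2\kappa/16}.
\]
Suppose that $\omega x_1<\pi/2$. Then $\psi=\cos\omega(x-x_c)$ is positive for $|x-x_c|\le x_1$, and $(\psi^2(f/\psi)')'=\psi(f''+\omega^2f)\ge0$ there. So $f/\psi$ is largest at an endpoint of this interval. It is at least $1$ somewhere in $J(\beta)$, whence $\cos\omega x_1\le e^{-\eps^2\kappa/16}$. In all cases, therefore,
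\begin{equation}\label{eq:lower}
 (1+\eps)\,\omega x_0\ge\arccos e^{-\eps^2\kappa/16}.
\end{equation}

\medskip
\noindent\emph{Step 2: The zeros of $P_\kappa$.}
Fix $0<\lambda<1$. With $t=\sinh y$, we have $\partial_y=\cos x\,\partial_x$, and $P=P_\kappa$ satisfies
\[
 P_{yy}-GP_y+EP=0,\qquad G=g+\sin x .
\]
The normal form of this equation has potential $V=E-G^2/4+G_y/2$. On $J(\beta)$ we have $\cos x\le d/R+x_0\le3d/R$, so $|G_y|\le3d+1$. For $|x-x_c|\le\lambda x_0$,
\[
 |g|\le\Sigma\,\frac{\sin\lambda x_0}{\sin x_0}\le\Sigma\sin\frac{\pi\lambda}2 .
\]
Since $E\ge\Sigma^2/4$ and $\Sigma^2\ge2\kappa d$, on this interval
\[
 V\ge\frac{\Sigma^2}4\cos^2\frac{\pi\lambda}2-O(d)\gg_\lambda\Sigma^2
\]
once $\kappa$ is large in terms of $\lambda$. By Sturm comparison, every subinterval free of zeros of $P_\kappa$ has $y$-length $O_\lambda(1/\Sigma)$. Its $x$-length is therefore $O_\lambda(d/(R\Sigma))=O_\lambda(x_0/\kappa)$.

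\medskip
\noindent\emph{Step 3: Concentrated squares.}
Fix $\sigma\in(-1,1)$ and put $\bar x=x_c+\sigma x_0$. By Step~2, $P_\kappa$ has zeros $t'<t''$ whose $x$-coordinates are $\bar x+O_\sigma(x_0/\kappa)$. Let $Q_\sigma$ be the square of $P_\kappa/((t-t')(t-t''))$, scaled so that $\varpi Q_\sigma\,dx$ is a probability measure. By orthogonality, $(t-t')(t-t'')$ has mean zero. Equivalently,
\[
 \int\left(t-\frac{t'+t''}2\right)^2\varpi Q_\sigma\,dx=\frac{(t''-t')^2}4 .
\]
Let $0<\gamma<(1-|\sigma|)/2$. Concavity of the cosine gives $1/2\le\cos x/\cos\bar x\le3/2$ for $|x-\bar x|\le\gamma x_0$. So $\partial_xt$ varies there by a bounded factor. For large $\kappa$, Chebyshev's inequality then bounds the mass outside this interval by $O_\sigma((\gamma\kappa)^{-2})$. With $\omega'=(1+\eps)\pi/(2x_0)$, it follows that
\begin{equation}\label{eq:phase}
 \int e^{i\omega'(x-x_c)}\varpi Q_\sigma\,dx\longrightarrow e^{i(1+\eps)\pi\sigma/2}\qquad(\kappa\to\infty),
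\end{equation}
uniformly in $d$ and $b$.

\medskip
\noindent\emph{Step 4: The upper bound.}
On the real space $c^{r-2}\TT_{2\kappa+2}$, define
\[
 \Psi(v)=\int_{-\pi/2}^{\pi/2}e^{\beta x+i\omega'(x-x_c)}v(2x)\,dx\in\C .
\]
Use \eqref{eq:phase} with $\sigma=0$ and $\sigma=\pm(1+\eps/2)/(1+\eps)$. For large $\kappa$, this gives three elements $c^{r-2}S$ with $S\ge0$ whose images under $\Psi$ positively span $\C$. Adding a nonnegative combination of them to $c^{r-2}$, we obtain $v=c^{r-2}S\in\ker\Psi$ with $S$ strictly positive. Moreover, $\dim\ker\Psi=2\kappa+1$.

Let $\alpha=\omega'^2/4$. Two integrations by parts show that $L_\alpha$ maps $c^r\TT_{2\kappa}$ into $\ker\Psi$. If $\alpha\le A$, this map is injective by Lemma~\ref{lem:basic}, hence onto. Then $v=L_\alpha u$ with $u\in\HH$ and $N(v)=r-2$, contrary to Proposition~\ref{prop:rolle}. Therefore
\begin{equation}\label{eq:upper}
 \omega x_0<(1+\eps)\frac\pi2\qquad(\kappa\ge\kappa_0(\eps)).
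\end{equation}

Estimates \eqref{eq:lower} and \eqref{eq:upper} prove the asymptotic formula. Finally, $1/x_0\asymp R/\sqrt{\kappa d}\asymp w_{d,0}(b)/\sqrt\kappa$. With $\eps=1$, estimate \eqref{eq:lower} gives $w_{d,\kappa}\gg w_{d,0}/\sqrt{\kappa+1}$ for all $\kappa\ge1$. The reverse bound follows from \eqref{eq:upper} for $\kappa\ge\kappa_0(1)$, and from $w_{d,\kappa}\le w_{d,0}$ for smaller $\kappa$.
\end{proof}

\end{document}
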